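# Exact microcanonical tricritical point of self-gravitating systems with a screened attractive potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the microcanonical phase transition at which a gas with a screened Newtonian interaction ceases to be homogeneous. Consider an interval of length $R$, a screening length $k_0^{-1}$, and $n$ kinetic degrees of freedom per particle. We prove that the transition is second order if $(k_0R)^2\le(2+12/n)\pi^2$ and first order otherwise. The tricritical point found numerically by Chavanis and Delfini at $k_0R\simeq11.8$ is therefore exactly $\sqrt{14}\,\pi$. The proof compares the entropies of all density profiles, and gives a sharp criterion for a wide class of potentials on the circle. In two dimensions, with no symmetry assumption, the tricritical point is $k_0R=2\sqrt2\,\pi$ in every rectangle of length $R$ and aspect ratio at least five.

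## I. Introduction

An attractive Yukawa potential arises when gravity is screened, and also in the Keller–Segel model of chemotaxis when the secreted chemical is degraded [1]. In a box with Neumann conditions, such a system is homogeneous at high energies and forms a cluster at low energies. The nature of this change depends on the parameter $\mu=k_0R$ and on the statistical ensemble.

Chavanis and Delfini [2] studied this question by computing series of equilibria numerically. In $d=1$ they found a canonical tricritical point at $\mu_c=\sqrt2\pi$, where Childress and Percus [3] had seen the bifurcation change direction. They also found a microcanonical tricritical point at $\mu_m\simeq11.8$. In $d=2$, for axisymmetric states in a disk, they reported a first order microcanonical transition and no tricritical point.

The canonical problem now has a rigorous theory [4,5]. The closest result to ours is that of Mun and Rosenzweig [6]. Let $r_k$ be the Fourier coefficients of an attractive potential on the circle, normalized by $r_1=1$. Using the Lebedev–Milin inequality [7], they proved that the canonical transition is continuous if $r_k\le1/k$ for all $k$. For the screened potential this condition reads $\mu\le\mu_c$.

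That criterion cannot reach $\mu_m$. For $\mu>\mu_c$ the homogeneous state at the critical temperature does not minimize the free energy, and the ensembles are inequivalent. A Landau expansion is not sufficient either, since it cannot exclude a distant state of higher entropy. Microcanonical tricritical points have been located in models with finitely many order parameters, such as the Blume–Emery–Griffiths model [8] and the XY model with two harmonics [9]. We know of no microcanonical counterpart of the criterion of [6].

The paper is organized as follows. In Sec. II, we reduce the order of the transition to an inequality between entropy and potential energy. In Sec. III, we prove this inequality for a class of potentials on the circle, with the best possible condition on the second harmonic. We also show that these potentials have no inhomogeneous critical point, stable or not, at or above the critical energy. In Sec. IV, we treat the screened Newtonian model in $d=1$ and $d=2$. We obtain the tricritical point, the specific heat, the tricritical exponent and the beginning of the first order line. Two appendices contain the compactness arguments and the bifurcation calculation.

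Two of our tools come from complex analysis. Inequality (9) is a weighted form of a Cauchy–Schwarz estimate used by Gérard and Grellier for the cubic Szegő equation [10]. Inequality (10) is a special case of Burbea's extension [11] of the Lebedev–Milin inequality. Both are proved below.

## II. Statistical equilibrium states

### A. The entropy

We work in the mean field approximation. The potential satisfies $\Delta\Phi-k_0^2\Phi=S_dG\rho$ with Neumann conditions. For $k_0=0$ a neutralizing background is subtracted, which gives the modified Newtonian model of [2]. The box, of volume $V$, is an interval of length $R$ or a rectangle with sides $R$ and $bR$, where $b<1$. It contains $N$ particles of mass $m$, with $M=Nm$.

We measure lengths in units of $R$ and densities in units of $M/V$, and denote the spatial average by $\langle\cdot\rangle$. Thus $\rho\ge0$ and $\langle\rho\rangle=1$. We set

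$$
H=\langle\rho\ln\rho\rangle,\qquad X=\tfrac12\langle(\rho-1)\,\mathcal K(\rho-1)\rangle,\qquad \mathcal K=\frac{\pi^2+\mu^2}{\mu^2-\Delta}. \tag{1}
$$

The operator $\mathcal K$ acts on functions of zero mean, and its largest eigenvalue is $1$. The potential energy is $W_0-Nk_BT_c^*X$. Here $W_0$ is its value in the homogeneous phase, and

$$k_BT_c^*=\frac{S_dGmMR^2}{V(\pi^2+\mu^2)}$$

gives the temperature at which that phase becomes unstable.

At a given density, the entropy is largest for Maxwellian velocities. We write the kinetic energy as $\frac n2Nk_BT$. The usual case is $n=d$, but any $n>0$ is allowed, for example to include transverse velocities or a finite heat bath. With

$$
\sigma=\frac2n,\qquad \tau=\frac T{T_c^*},\qquad \epsilon=\frac{E-W_0}{\frac n2Nk_BT_c^*},
$$

conservation of energy reads $\tau=\epsilon+\sigma X$. The homogeneous phase exists for $\epsilon>0$, and its critical energy is $\epsilon=1$. The entropy per particle relative to this phase, in units of $k_B$, is

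$$
\mathcal S_\epsilon[\rho]=\frac1\sigma\ln\Big(1+\frac{\sigma X}\epsilon\Big)-H. \tag{2}
$$

The equilibrium states are its global maxima. They exist, and they are among the critical points (Appendix A), which are the solutions with $\tau>0$ of

$$
\rho=\frac{e^u}Z,\qquad Z=\langle e^u\rangle,\qquad u=\frac1\tau\,\mathcal K(\rho-1). \tag{3}
$$

At a critical point $\langle\rho u\rangle=2X/\tau$, so that

$$
\ln Z=\frac{2X}\tau-H. \tag{4}
$$

We shall also use the Gibbs inequality, valid for any density $\rho$ and any function $u$:

$$
\langle\rho u\rangle\le H[\rho]+\ln\langle e^u\rangle. \tag{5}
$$

### B. The order of the transition

Let $\mathcal H=(e^{\sigma H}-1)/\sigma$. By (2), a profile has a higher entropy than the homogeneous state exactly when $X>\epsilon\mathcal H$. The energy of transition is therefore

$$
\epsilon_t=\sup_{\rho\ne1}\frac X{\mathcal H}. \tag{6}
$$

Small perturbations along the first eigenmode show that $\epsilon_t\ge1$. For $\epsilon>\epsilon_t$ the only equilibrium state is homogeneous, and for $\epsilon<\epsilon_t$ all equilibrium states are inhomogeneous. Two implications are proved in Appendix A.

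(i) Suppose that $X<\mathcal H$ for every $\rho\ne1$. Then $\epsilon_t=1$, and the equilibrium states satisfy $H\to0$, $X\to0$ and $\tau\to1$ as $\epsilon\to1$. The transition is *second order*.

(ii) Suppose that $X>\mathcal H$ for some $\rho$. Then $\epsilon_t>1$, and at $\epsilon_t$ the homogeneous state coexists with a state having $X=X_t>0$. All equilibrium states with $\epsilon<\epsilon_t$ have $X\ge X_t$, so the temperature jumps. The transition is *first order*.

## III. Attractive potentials on the circle

### A. The criterion

Consider densities on the circle, with Fourier coefficients $\rho_k=\langle\rho e^{-ik\theta}\rangle$. We allow any operator $\mathcal K$ such that

$$
X=\sum_{k\ge1}r_k|\rho_k|^2,\qquad r_1=1,\qquad 0\le r_k<1\ \ (k\ge2),\qquad r_k=O(k^{-2}).
$$

The interval with Neumann conditions corresponds to even densities, with $\theta=\pi x$. Everything in this section applies to it as well. We define

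$$
s=\frac\sigma{1+\sigma},\qquad w_k=1+s+\dots+s^{k-1},\qquad \bar r_k=\frac{w_k}k. \tag{7}
$$

In particular $\bar r_2=(n+4)/(2n+4)$.

**Theorem 1.** *If $r_k\le\bar r_k$ for all $k$, the microcanonical transition is second order, and every inhomogeneous critical point has $\epsilon<1$. If $r_2>\bar r_2$, the transition is first order.*

The proof occupies the rest of this section. It uses the identity

$$
w_j+(1-s)\sum_{k=1}^{j-1}w_k=j, \tag{8}
$$

which follows from $(1-s)w_k=1-s^k$.

### B. A bound on the Fourier coefficients

Let $u\in H^1$ be real with zero mean, and let $\rho=e^u/Z$ with $Z=\langle e^u\rangle$. We introduce

$$
f(z)=Z^{-1/2}\exp\Big(\sum_{k\ge1}u_kz^k\Big)=\sum_{j\ge0}f_jz^j .
$$

On the unit circle $|f|^2=\rho$. Hence

$$
|f_0|^2=\frac1Z,\qquad \sum_j|f_j|^2=1,\qquad \rho_k=\sum_{j\ge0}f_{j+k}\overline{f_j}.
$$

Since $zf'=f\sum_k ku_kz^k$, we also have

$$
I\equiv\sum_{j\ge1}j|f_j|^2=\sum_{k\ge1}k\,u_k\overline{\rho_k}.
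$$

We apply the Cauchy–Schwarz inequality to $\rho_k$, with weight $1$ for $j=0$ and weight $1+\sigma=1/(1-s)$ for $j\ge1$:

$$
|\rho_k|^2\le\Big[1+\sigma\Big(1-\frac1Z\Big)\Big]\Big[|f_k|^2+(1-s)\sum_{j>k}|f_j|^2\Big].
$$

Multiply by $w_k$ and sum over $k\ge1$. By (8), the coefficient of $|f_j|^2$ coming from the last bracket is exactly $j$. Therefore

$$
\sum_{k\ge1}w_k|\rho_k|^2\le\Big[1+\sigma\Big(1-\frac1Z\Big)\Big]I. \tag{9}
$$

### C. The entropy inequality

Let $u$ be a real trigonometric polynomial of zero mean, and set $Q=\sum_{k\ge1}|u_k|^2/\bar r_k$. Replace $u_k$ by $e^{kt}u_k$ with $t\le0$. Then

$$
\frac{d\ln Z}{dt}=2I,\qquad \frac{dQ}{dt}=2\sum_{k\ge1}\frac{k^2|u_k|^2}{w_k}.
$$

The Cauchy–Schwarz inequality gives $I^2\le\frac12(dQ/dt)\sum_kw_k|\rho_k|^2$. Combined with (9), this yields

$$
\frac{dZ}{dt}\le(1+\sigma)(Z-s)\frac{dQ}{dt}.
$$

Integrating from $t=-\infty$, where $Z=1$ and $Q=0$, we obtain

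$$
\ln\langle e^u\rangle\le L(Q)\equiv\ln\big[s+(1-s)e^{(1+\sigma)Q}\big]. \tag{10}
$$

Now let $\rho\ne1$ be any density of finite entropy, and put $\bar X=\sum_{k\ge1}\bar r_k|\rho_k|^2$. In (5), take $u_k$ proportional to $\bar r_k\rho_k$ up to a cutoff, and then remove the cutoff. This gives

$$
H\ge2\sqrt{Q\bar X}-L(Q)\qquad\text{for every }Q\ge0. \tag{11}
$$

The function $L$ satisfies $L'=1+\sigma(1-e^{-L})$. It is therefore convex, with $L'\ge1$ and $L\le QL'$. The map $Q\mapsto QL'(Q)^2$ increases from $0$ to $\infty$, so we can choose $Q$ with $\bar X=QL'^2$.

With this choice, the right side of (11) is $h(\bar X)=2QL'-L$. It satisfies $h(0)=0$ and

$$
\frac{dh}{d\bar X}=\frac{L'+2QL''}{L'^2+2QL'L''}=\frac1{L'}.
$$

For $Q>0$ we have $L'<1+\sigma L\le1+\sigma QL'\le1+\sigma\bar X$. Integration in $\bar X$ then gives

$$
\boxed{\ \langle\rho\ln\rho\rangle>\frac1\sigma\ln\Big(1+\sigma\sum_{k\ge1}\bar r_k|\rho_k|^2\Big)\qquad(\rho\ne1).\ } \tag{12}
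$$

If $r_k\le\bar r_k$ for all $k$, it follows that $X<\mathcal H$, and the transition is second order.

*Remark:* Letting $\sigma\to0$ in (12) gives the dual Lebedev–Milin inequality used in [6],

$$
H\ge\sum_{k\ge1}\frac{|\rho_k|^2}k. \tag{13}
$$

### D. Absence of inhomogeneous critical points

Assume again that $r_k\le\bar r_k$, and consider an inhomogeneous solution of (3). Since $r_k=O(k^{-2})$, we have $u\in H^1$. From $u_k=r_k\rho_k/\tau$ we get

$$
0<\tau I=\sum_{k\ge1} kr_k|\rho_k|^2\le\sum_{k\ge1} w_k|\rho_k|^2 .
$$

Since $Z>1$, inequality (9) implies

$$
\tau\le1+\sigma(1-1/Z)<1+\sigma\ln Z. \tag{14}
$$

Suppose that $\epsilon\ge1$, that is, $\tau\ge1+\sigma X$. By (12),

$$H\ge\frac X{1+\sigma X}\ge\frac X\tau.$$

Equation (4) then gives $\ln Z\le X/\tau\le X$, and (14) gives $\tau<1+\sigma X$. This is a contradiction, so $\epsilon<1$.

### E. The first order case

Take $\rho=1+2a\cos\theta+2ya^2\cos2\theta$ with $a$ small. Expanding $\rho\ln\rho$, we find

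$$
H=a^2+\big(y^2-y+\tfrac12\big)a^4+O(a^6),\qquad X=a^2+r_2y^2a^4 .
$$

Since $\mathcal H=H+\frac\sigma2H^2+O(H^3)$, the choice $y=1+\sigma$ gives

$$
X-\mathcal H=(1+\sigma)^2(r_2-\bar r_2)\,a^4+O(a^6).
$$

If $r_2>\bar r_2$, this is positive for small $a$, and the transition is first order. Theorem 1 is proved.

*Remark:* The number $\bar r_k$ is the mean of $t^{k-1}$ over $s\le t\le1$, so $\bar r_k\ge\bar r_2^{\,k-1}$ by convexity. Consequently, for every potential with $r_k\le r_2^{k-1}$, the transition is second order *if and only if* $r_2\le(n+4)/(2n+4)$. This class contains the potentials with two harmonics and the periodic Gaussians. For $n=1$ the threshold is $5/6$, against $1/2$ in the canonical ensemble.

## IV. The screened Newtonian model

### A. The dimension $d=1$

With $\nu=\mu^2/\pi^2$, the screened potential has

$$
r_k=\frac{1+\nu}{k^2+\nu}. \tag{15}
$$

**Theorem 2.** *Let $\mu_n=\pi\sqrt{2+12/n}$. For $0\le\mu\le\mu_n$, the microcanonical transition is second order, and there is no inhomogeneous critical point with $\epsilon\ge1$. For $\mu>\mu_n$, the transition is first order.*

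The coefficients (15) increase with $\nu$, and $r_2=\bar r_2$ at $\nu=\nu_n\equiv2+6\sigma$. By Theorem 1, it remains only to check that $r_k\le\bar r_k$ at $\nu=\nu_n$ for $k\ge2$.

At this point $1+\nu=3(1+s)/(1-s)$. Setting $p_k=\sum_{j<k}w_j$ and using (8), we have

$$
\frac1{r_k}=1+\frac{(1-s)(k^2-1)}{3(1+s)},\qquad \frac1{\bar r_k}=1+\frac{(1-s)p_k}{w_k}.
$$

We must therefore show that $3(1+s)p_k\le(k^2-1)w_k$. Now

$$
(1+s)p_k=(k-1)+\sum_{j=1}^{k-1}(2k-1-2j)s^j .
$$

For $k\ne3$ the inequality holds term by term, because $3(k-1)\le k^2-1$ and $3(2k-3)\le k^2-1$. For $k=3$, the right side minus the left side is $2-s+5s^2>0$. This proves Theorem 2.

In [2] one has $n=1$. The inverse temperature $\eta$ and the energy $\Lambda$ used there are given by $\tau=(\pi^2+\mu^2)/\eta$ and $\epsilon=(\pi^2+\mu^2)(\mu^{-2}-2\Lambda)$. The microcanonical tricritical point is thus

$$
\mu_m=\sqrt{14}\,\pi\simeq11.755,\qquad \eta=15\pi^2\simeq148.04,\qquad \Lambda=\frac1{420\pi^2}\simeq2.41\times10^{-4}. \tag{16}
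$$

The numerical estimates of [2] were $11.8$, $149.1$ and $2.37\times10^{-4}$. For $n\to\infty$, $\mu_n$ tends to the canonical value $\sqrt2\pi$.

*Remark:* The profiles in [2] are even functions on $[-R,R]$, which is equivalent to our interval of length $R$. If evenness is not imposed, that box is an interval of length $2R$, and the thresholds on $k_0R$ are halved.

### B. The caloric curve near the transition

Appendix B shows that all inhomogeneous critical points near $(u,\tau)=(0,1)$ lie on one analytic branch. Along it, $X=\rho_1^2+O(\rho_1^4)$ and

$$
\tau=1+\sigma_*X-\chi X^2+O(X^3), \tag{17}
$$

where

$$
\sigma_*=\frac{\nu-2}6,\qquad \chi=\frac{\nu^3+13\nu^2-16\nu+20}{288}>0 .
$$

Conservation of energy then gives

$$
1-\epsilon=(\sigma-\sigma_*)X+\chi X^2+O(X^3). \tag{18}
$$

By Theorem 2 and Sec. II B, when $\mu\le\mu_n$ the equilibrium states lie on this branch for $\epsilon$ slightly below $1$. There are exactly two of them, and they are mirror images.

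- For $\mu<\mu_n$, we have $|\rho_1|\sim[(1-\epsilon)/(\sigma-\sigma_*)]^{1/2}$. The specific heat per particle, $C=\frac n2\,d\epsilon/d\tau$, jumps at the transition from $n/2$ to
$$
C=\frac n2+\frac{6\pi^2}{2\pi^2-\mu^2}. \tag{19}
$$
This value diverges at $\mu_c$ and is negative for $\mu_c<\mu<\mu_n$. In that range, global entropy maxima with negative specific heat exist just below the critical energy.

- For $\mu=\mu_n$, we have $|\rho_1|\sim[(1-\epsilon)/\chi]^{1/4}$. The constant is $\chi=53/3$ for $n=1$ and $\chi=103/24$ for $n=2$.

Consider finally $\mu$ slightly above $\mu_n$, and let $\delta=\sigma_*-\sigma=(\nu-\nu_n)/6$. From the eigenvalues of $\mathcal K$,

$$
X_{\nu_n}\le X_\nu\le\frac{1+\nu}{1+\nu_n}X_{\nu_n}.
$$

Hence $\epsilon_t\to1$ as $\delta\to0$. By Appendix A, any weak limit of the coexisting states satisfies $X_{\nu_n}\ge\mathcal H$, so it is homogeneous. For small $\delta$ these states therefore lie on the branch (17).

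Along the branch $dH=\langle u\,d\rho\rangle=dX/\tau$. This gives

$$
H=\frac1{\sigma_*}\ln(1+\sigma_*X)+\frac\chi3X^3+O(X^4),\qquad
\frac X{\mathcal H}=1+\frac\delta2X-\frac\chi3X^2+O(\delta X^2+X^3).
$$

Maximizing the ratio as in (6), we obtain

$$
\epsilon_t-1\sim\frac{3\delta^2}{16\chi},\qquad \frac{\Delta T}{T_c^*}=\sigma X_t\sim\frac{3\sigma\delta}{4\chi}. \tag{20}
$$

For $n=1$, with $\Lambda_c^*$ the critical energy, this reads

$$
\Lambda_c^*-\Lambda_t\sim\frac{(\nu-14)^2}{101760\,\pi^2},\qquad \frac{\Delta T}{T_c^*}\sim\frac{3(\nu-14)}{212}.
$$

The first prefactor is about $10^{-6}$, which explains the very narrow first order region seen in [2].

### C. The dimension $d=2$

We now consider the rectangle $0<x<1$, $0<y<b$, with $n=2$, so that $\sigma=1$. The potential energy is no longer bounded below, and the density may concentrate at a point, in particular in a corner.

**Theorem 3.** *If $b\le1/5$, the microcanonical transition is second order for $0\le\mu\le2\sqrt2\,\pi$ and first order for $\mu>2\sqrt2\,\pi$.*

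For $\nu>8$, the profile of Sec. III E, taken independent of $y$, gives $X>\mathcal H$. This part holds for every $b<1$.

For $\nu\le8$, we must show that $X<e^H-1$ for all $\rho\ne1$. The eigenvalues of $\mathcal K$ are $(1+\nu)/(\nu+j^2+l^2/b^2)$, with $(j,l)\neq(0,0)$. They are nondecreasing in $\nu$ and in $b$, and $H$ is unchanged when $y$ is rescaled. It is therefore enough to treat $\nu=8$ and $b=1/5$.

We factor the density into its marginal and its conditional part:

$$
\rho=g(x)\,\varrho(y|x),\qquad \varrho(y|x)=1+2\sum_{l\ge1}c_l(x)\cos\frac{l\pi y}b .
$$

Then $H=H_1+H_2$, where $H_1=H[g]$ and $H_2=\int_0^1g\,H[\varrho(\cdot|x)]\,dx$. Applying (12) to $g$, with the bound $r_k\le\bar r_k$ of Sec. IV A, and (13) at each $x$, we get

$$
X[g]\le e^{H_1}-1,\qquad \sum_{l\ge1}\frac1l\int_0^1g\,c_l^2\,dx\le H_2. \tag{21}
$$

The first inequality is strict unless $g=1$.

Let $\mathcal G_l>0$ be the Neumann Green function of $\kappa_l^2-\partial_x^2$ on $(0,1)$, with $\kappa_l=\pi\sqrt{8+25l^2}$. Using $2c_l(x)c_l(x')\le c_l(x)^2+c_l(x')^2$, we have

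$$
\begin{aligned}
X-X[g]&=9\pi^2\sum_{l\ge1}\iint\mathcal G_l(x,x')\,(gc_l)(x)\,(gc_l)(x')\,dx\,dx'\\
&\le9\pi^2\sum_{l\ge1}\Big(\sup_x\int\mathcal G_l(x,x')g(x')\,dx'\Big)\int g\,c_l^2\,dx .
\end{aligned} \tag{22}
$$

We next bound the supremum in terms of $H_1$. Write $\kappa=\kappa_l$, note that $\kappa>18$, and extend $g$ to an even function of period $2$. By the method of images,

$$
P\equiv\kappa\int_0^1\mathcal G_l(x,x')g(x')\,dx'=\frac12\int_{-1}^1\gamma(t)\,g(x+t)\,dt,
$$

where

$$
\gamma(t)=\frac{\cosh\kappa(1-|t|)}{\sinh\kappa}\le e^{-\kappa|t|}+\frac1{e^\kappa-1}.
$$

Expanding the exponential and using $\sum_{j\ge1}3^j/(j\,j!)<8.26$, we find

$$
\int_0^1e^{3\gamma}\,dt\le e^{3/(e^\kappa-1)}\Big(1+\frac{8.26}\kappa\Big)\le1+\frac{8.3}\kappa .
$$

The Gibbs inequality (5) with $u=3\gamma$ gives

$$3eP\le e^{3P}\le e^{H_1}\Big(1+\frac{8.3}\kappa\Big).$$

Moreover,

$$
\frac{9\pi^2l}{\kappa_l}\Big(1+\frac{8.3}{\kappa_l}\Big)<3e\simeq8.15 .
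$$

Indeed, for $l=1$ the two factors are below $4.93$ and $1.47$. For $l\ge2$ we have $\kappa_l>5\pi l$ and $\kappa_l>32$, so they are below $5.66$ and $1.26$. It follows that

$$
9\pi^2\sup_x\int\mathcal G_l(x,x')g(x')\,dx'\le\frac{e^{H_1}}l. \tag{23}
$$

Combining (21), (22) and (23), we obtain

$$
1+X\le e^{H_1}(1+H_2)\le e^{H_1+H_2}.
$$

Equality requires $g=1$ and $H_2=0$, that is, $\rho=1$. This proves Theorem 3.

The bifurcating branch is independent of $y$ (Appendix B). The results (17)–(20) therefore hold in these rectangles, with $n=2$.

## V. Conclusion

We have determined, for every screening length, the order of the microcanonical transition out of the homogeneous phase. In $d=1$, the tricritical point is $k_0R=\pi\sqrt{2+12/n}$. This formula contains the exact value of the point estimated in [2], and it tends to the canonical value as $n\to\infty$. In $d=2$, long rectangles have a tricritical point at $k_0R=2\sqrt2\,\pi$, in contrast with the behavior reported for axisymmetric states in a disk. Both results follow from the entropy inequality (12), which plays the role that the Lebedev–Milin inequality has in the canonical ensemble.

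Some questions are not settled here. We have not excluded further transitions inside the inhomogeneous phase at lower energies, although none was seen in the one-dimensional computations of [2]. The condition $b\le1/5$ is not optimal, and our argument does not cover the square or the disk.

## Appendix A: Existence and convergence of the equilibrium states

Let $\|u\|^2=\frac12\langle u\,\mathcal K^{-1}u\rangle$ on the range of $\mathcal K^{1/2}$. In all the cases considered, this norm controls the $H^1$ norm, and $\frac12\langle u^2\rangle\le\|u\|^2$. Since $d\le2$, Trudinger's inequality [12] states that $\langle\exp(cu^2/\|u\|^2)\rangle\le C$ for some $c,C>0$. Together with Rellich's theorem, it gives three facts:

1. $\ln\langle e^u\rangle\le C(1+\|u\|^2)$.
2. $\ln\langle e^u\rangle\le\|u\|^2+C\|u\|^3$ when $\|u\|\le1$.
3. $\langle e^{u_j}\rangle\to1$ when $u_j\to0$ weakly.

Take $u=t\,\mathcal K(\rho-1)$ in (5), first with a cutoff on the modes. Then $\|u\|^2=t^2X$ and $\langle\rho u\rangle=2tX$. The first two facts imply

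$$
X\le C(1+H),\qquad \limsup_{H\to0}\frac XH\le1. \tag{A1}
$$

A sequence $\rho_j$ with bounded $H$ has a subsequence converging weakly in $L^1$ to some $\rho$, and $H$ is lower semicontinuous. We claim that $X$ converges along it.

By (A1), the potentials $v_j=\mathcal K(\rho_j-1)$ are bounded in norm, so they converge weakly to $v=\mathcal K(\rho-1)$. For any real $A$, inequality (5) and the third fact give

$$A\langle\rho_j(v_j-v)\rangle\le H[\rho_j]+o(1).$$

Hence $\langle\rho_j(v_j-v)\rangle\to0$. Since also $\langle\rho_jv\rangle=\langle\rho v_j\rangle\to\langle\rho v\rangle$, we get $X[\rho_j]\to X[\rho]$.

By (A1), $\mathcal S_\epsilon\to-\infty$ as $H\to\infty$, so a maximum $\rho$ exists. Let $u=\tau^{-1}\mathcal K(\rho-1)$. Varying along segments and using the convexity of $H$, we see that $\rho$ minimizes $H[\rho']-\langle\rho'u\rangle$ over all densities $\rho'$. This gives (3).

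In case (i) of Sec. II B, the maxima have $\mathcal S_\epsilon\ge0$, so $H$ stays bounded as $\epsilon\to1$. Every weak limit has $\mathcal S_1\ge0$ and is therefore homogeneous. Thus $X\to0$, and $\mathcal S_\epsilon\ge0$ forces $H\to0$.

In case (ii), (A1) shows that along a maximizing sequence for (6), $H$ stays away from $0$ and $\infty$. The supremum is therefore attained, at a state $\rho_t$ with $X_t>0$. Let $\rho$ be a maximum at $\epsilon<\epsilon_t$. Then

$$\mathcal S_\epsilon[\rho]\ge\mathcal S_\epsilon[\rho_t],\qquad \mathcal S_{\epsilon_t}[\rho]\le\mathcal S_{\epsilon_t}[\rho_t].$$

The difference $\mathcal S_\epsilon-\mathcal S_{\epsilon_t}$ is a strictly increasing function of $X$ alone, so $X[\rho]\ge X_t$.

## Appendix B: The bifurcating branch

Equation (3) is analytic in $(u,\tau,\nu)$ for $u\in H^1$ of zero mean. Its linearization at $u=0$ is $\tau-\mathcal K$, whose kernel at $\tau=1$ is spanned by $\cos\pi x$. By the theorem on bifurcation from a simple eigenvalue [13], the nonzero solutions near $(0,1)$ form a single analytic curve, depending analytically on $\nu$. We parametrize it by $a=\rho_1$. The one-dimensional curve also solves the problem in the rectangle, so by uniqueness the two curves coincide.

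By reflection, $\tau$ is even in $a$. By induction, the term of order $a^j$ in $\rho$ contains only harmonics $k\le j$ with the same parity as $j$. The relation $\rho'=\rho u'$ reads

$$
k(\tau-r_k)\rho_k=\sum_{j=1}^{k-1}jr_j\rho_j\rho_{k-j}+\sum_{j\ge1}\big[(j+k)r_{j+k}-jr_j\big]\rho_j\rho_{j+k}.
$$

For $k=1,2,3$ it gives

$$
\begin{aligned}
(\tau-1)a&=(2r_2-1)a\rho_2+(3r_3-2r_2)\rho_2\rho_3+O(a^7),\\
2(\tau-r_2)\rho_2&=a^2+(3r_3-1)a\rho_3+O(a^6),\\
3(\tau-r_3)\rho_3&=(1+2r_2)a\rho_2+O(a^5).
\end{aligned}
$$

At leading order, $\rho_2=Ya^2$, $\rho_3=\zeta a^3$ and $\tau=1+\sigma_*a^2$, where

$$
Y=\frac{\nu+4}6,\qquad \zeta=\frac{(\nu+2)(\nu+9)}{48},\qquad \sigma_*=Y-1 .
$$

At the next order,

$$
\rho_2=Ya^2\big\{1+[(3r_3-1)\zeta-2\sigma_*Y]a^2\big\}+O(a^6),\qquad X=a^2+r_2Y^2a^4+O(a^6).
$$

Substituting in the first equation and eliminating $a^2$ in favor of $X$, we obtain (17) with

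$$
\begin{aligned}
\chi&=\sigma_*r_2Y^2+2\sigma_*^2Y-\zeta\big[\sigma_*(3r_3-1)+(3r_3-2r_2)Y\big]\\
&=\frac{(\nu-1)(\nu-2)(\nu+4)}{72}-\frac{(\nu+2)(\nu^2-5\nu+2)}{96}\\
&=\frac{\nu^3+13\nu^2-16\nu+20}{288}.
\end{aligned}
$$

This is positive for $\nu\ge0$, because $13\nu^2-16\nu+20$ has no real root.
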